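\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\sB}{\mathsf B}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\sff}{\mathsf f}
\newcommand{\sg}{\mathsf g}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\trace}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A Short Proof of the 2D Matching Asymptotics]{A Short Proof of the Exact Asymptotics for 2D Random Matching}
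\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Armegioiu, Goldman, Grotto and Trevisan recently found the leading constant of the expected bipartite matching cost on the two-dimensional torus, for every exponent $q\ge1$. We give a short, self-contained proof of their theorem, with one construction for all exponents. A flux and a dual potential are written explicitly in terms of the sample, using linear Poisson equations on finitely many frequency bands, and the classical central limit theorem gives their law at one point. A planar diffusion stopped on a parabola shows that the resulting bounds match. The ODE formula for the constant is obtained for $q=1$ as well.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{The Matching Constant in Two Dimensions}

Sample points $X_1,Y_1,X_2,Y_2,\dots$ independently from the Lebesgue measure on $\T^2=\R^2/\Z^2$. Call $\mu_N$ and $\nu_N$ the empirical measures of $X_1,\dots,X_N$ and of $Y_1,\dots,Y_N$. With $d$ the flat distance and $q\in[1,\infty)$, the cost of the best matching of the two samples is
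\[
 W_q^q(\mu_N,\nu_N)=\min_{\alpha\in\mathfrak S_N}\frac1N\sum_{i=1}^Nd(X_i,Y_{\alpha(i)})^q .
\]
Its order of magnitude, $(\log N/N)^{q/2}$, has been known since the work of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}. For $q=2$ the leading constant was predicted in \cite{CLPS} and established in \cite{AST}. The remaining exponents, among them the case $q=1$ raised by Talagrand \cite{Tal}, were settled on the torus by Armegioiu, Goldman, Grotto and Trevisan \cite[Theorem 1.1]{AGGT}. We reprove their result in the following form.

\begin{theorem}\label{thm:main}
Let $q\in[1,\infty)$, and let $h\in C^1([0,\infty))$ be the solution of
\begin{equation}\label{eq:h}
 2z\,h'=z\,(q-1-h^2)+h\,(1-h^2),\qquad h(0)=1,
\end{equation}
which is unique, positive and bounded. Then
\[
 \lim_{N\to\infty}\Big(\frac{2\pi N}{\log N}\Big)^{q/2}E\big[W_q^q(\mu_N,\nu_N)\big]=\kappa_q\in(0,\infty),
\]
where
\begin{equation}\label{eq:kappa}
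 \kappa_q=\exp\Big\{\frac q2\int_0^\infty\Big(\frac1{z+1}-\frac1{z+h(z)}\Big)\,dz\Big\}.
\end{equation}
\end{theorem}

For $q>1$, equation \eqref{eq:h} is the ODE of \cite{AGGT} in the variable $z=s^2$. For $q=1$ the constant is described there by a variational problem and as $\lim_{q\downarrow1}\kappa_q$.

The proof in \cite{AGGT} first reduces matching to a $p$-Poisson equation by the theorem of \cite{AVT}, and replaces the sample by white noise through a high-dimensional central limit theorem \cite{Zhai}. It then computes the scaling limit of the Leray projection on Wiener chaos, and solves the limiting control problem. The case $q=1$ requires a further limiting argument, based on \cite{Mul}. Huang, Wang, Wu and Meng \cite{HWWM} have since treated $W_1$ for one sample in the square, taking the Gaussian limit of \cite{AGGT} as an input. The proof below uses none of these results.

\subsection{From fluxes and potentials to pairs of martingales}

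A flux whose divergence is the smoothed imbalance of the two samples bounds the cost from above, and a potential bounds it from below. From \cite{AGGT} we take the guiding idea that, at a fixed point, the flux and the gradient of the potential should be martingales in the logarithm of the frequency. We also follow that paper in lifting martingales to random fields. Its authors remark that Wiener chaos should not be indispensable for this.

Our lift rests on the invariance of white noise under linear maps that preserve area. Let $\sigma$ be a positive symmetric matrix with $\det\sigma=1$, and solve the linear equation with operator $-\nabla\cdot\sigma^2\nabla$ on one frequency band of the imbalance. At a fixed point, the flux and the gradient of the solution are close in law to $\sigma\beta$ and $\sigma^{-1}\beta$, where $\beta$ is an isotropic Gaussian vector whose variance does not depend on $\sigma$. The matrix may depend on the coarser bands, because these vary slowly. Adding up the bands, with scalar weights $\lambda$ in the potential, we obtain a flux and a gradient distributed like
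\[
 \int_0^1\sigma_s\,d\sB_s\qquad\text{and}\qquad\int_0^1\lambda_s\sigma_s^{-1}\,d\sB_s ,
\]
where $\sB$ is a planar Brownian motion. The fields are explicit, and we need only their law at one point. For this the finite-dimensional central limit theorem suffices. The construction is a two-scale expansion, of the kind iterated in scale-by-scale homogenization \cite{CMOW,MOW}. Dual potentials were already built one scale at a time in \cite{AKT}.

\subsection{Monge--Amp\`ere flow and stopping on a parabola}

We choose $\sigma$ and $\lambda$ from the self-similar solution of $\partial_\tau u=\frac12\sqrt{\det D^2u}$. This equation, its reduction to \eqref{eq:h} and the associated feedback control are due to \cite{AGGT}. We add two observations. First, $\nabla u$ along the controlled diffusion is the required dual martingale. Second, if the diffusion is stopped on the parabola $|x|=R\sqrt\tau$, then both bounds can be computed, and their ratio is $1+O(1/R)$. So we need no duality theory for the control problem, and no expansion of $h$ at infinity. Controls of unit determinant are a classical way to represent Monge--Amp\`ere equations \cite{Gav}, and stopping on parabolas is familiar from sharp martingale inequalities \cite{Dav}.

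\subsection{Back to the matching problem}

As in \cite{AST}, we smooth by the heat flow, transport along the flow of Dacorogna and Moser \cite{DM}, and apply a Lipschitz truncation to the potential. The truncation has to be sharp when $q=1$, as in \cite{AGGT}. Moments are estimated by Rosenthal's inequality, as in \cite{Led,AVT}. We avoid the comparison theorem of \cite{AVT} by using two smoothing lengths: one slightly below the typical matching distance for the upper bound, and one slightly above it for the lower bound.

\subsection{Notation and Plan of the Paper}

Throughout, $p=q/(q-1)\in(1,\infty]$, $N$ is large, and
\[
 a_N:=\Big(\frac{\log N}{2\pi N}\Big)^{1/2},\qquad \zeta_N:=\frac{\nu_N-\mu_N}{a_N}.
\]
Frequencies $k$ range over $2\pi\Z^2\setminus\{0\}$. The heat semigroup $P_t$ has multiplier $\e^{-t|k|^2}$ and kernel $\theta_t$. We write $k^\perp=(-k_2,k_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. The set of positive definite symmetric $2\times2$ matrices of determinant one is $\cS$. Constants in $\lesssim$ and $O(\cdot)$ do not depend on $N$.

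A random field is regarded as a random variable on $(\Omega\times\T^2,P\otimes dx)$. Its law and its norms $\|\cdot\|_r$ refer to this space. We write $Z_N\Rightarrow_rZ$ if $Z_N\to Z$ in law and $|Z_N|^r$ is uniformly integrable. This is convergence of the laws in the Wasserstein metric of order $r$. It implies convergence of the means of continuous functions that grow at most like $|z|^r$.

We use Rosenthal's inequality \cite{Ros} in this form: if $S$ is a sum of independent centered variables, each bounded by $b$, then
\begin{equation}\label{eq:rosenthal}
 \|S\|_r\le C_r\big(\|S\|_2+b\big),\qquad 2\le r<\infty .
\end{equation}
The other tools are textbook results: Lindeberg's theorem, It\^o calculus with the Burkholder--Davis--Gundy inequality, the weak $(1,1)$ maximal inequality, and the unstable manifold theorem for a planar saddle.

Section~\ref{sec:martingales} constructs the martingales and lifts them to the torus. Section~\ref{sec:matching} deduces Theorem~\ref{thm:main}. Four elementary lemmas are proved in Appendix~\ref{app}.

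%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conjugate Martingales and Random Fields}\label{sec:martingales}

Let $\sB$ be a planar Brownian motion with $E[\sB_s\otimes\sB_s]=\frac s2\id$, with its completed natural filtration. A \emph{conjugate pair} is a pair of martingales
\begin{equation}\label{eq:pair}
 \sU_s=\int_0^s\sigma\,d\sB,\qquad \sV_s=\int_0^s\lambda\,\sigma^{-1}d\sB,\qquad 0\le s<1,
\end{equation}
where $\sigma$ and $\lambda$ are predictable, with values in $\cS$ and $\R$. We require that $\sigma$ and $\sV$ be bounded, and that $\lambda$ be bounded on $[0,s]$ for every $s<1$, all by deterministic constants. The limits as $s\uparrow1$ are denoted by $\sU_1$ and $\sV_1$.

\begin{theorem}\label{thm:lift}
Let $(\sU,\sV)$ be a conjugate pair, let $r\in[2,\infty)$, and let $t=t(N)$ satisfy $1\le Nt\le(\log N)^2$. There are smooth random fields $\sH_N:\T^2\to\R^2$ and $\sff_N:\T^2\to\R$ such that
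\begin{equation}\label{eq:lift}
 -\nabla\cdot\sH_N=P_t\zeta_N,\qquad (\sH_N,\nabla\sff_N)\Rightarrow_r(\sU_1,\sV_1).
\end{equation}
\end{theorem}

Before proving this, we construct the pairs to which it will be applied.

\subsection{A Stopped Monge--Amp\`ere Diffusion}

\begin{lemma}\label{lem:ode}
Problem \eqref{eq:h} has a unique solution $h\in C^1([0,\infty))$. It is smooth, positive and bounded. Set
\begin{equation}\label{eq:phi}
 \phi(R):=\exp\Big\{\frac q2\int_0^{R^2}\frac{dz}{z+h(z)}\Big\},\qquad
 u(\tau,x):=\tau^{q/2}\phi\Big(\frac{|x|}{\sqrt\tau}\Big).
\end{equation}
Then $u$ is smooth on $(0,\infty)\times\R^2$, its spatial Hessian $D^2u$ is positive definite, and
\begin{equation}\label{eq:MA}
 \partial_\tau u=\tfrac12\sqrt{\det D^2u}.
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:ode}.

\begin{proposition}\label{prop:pair}
For every $R>0$ there is a conjugate pair such that
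\[
 \|\sU_1\|_q\le\frac{R+\|\sB_1\|_q}{\phi(R)^{1/q}},\qquad
 E[\sU_1\cdot\sV_1]\ge\frac{R}{\phi(R)^{1/q}}\,\|\sV_1\|_p>0 .
\]
\end{proposition}

\begin{proof}
Factor the Hessian as $D^2u=\bar\lambda\,\bar\sigma^{-2}$, with $\bar\lambda=\sqrt{\det D^2u}$ and $\bar\sigma\in\cS$. Both factors are smooth, and $\bar\sigma$ is a function of $x/\sqrt\tau$. By the formula for the derivative of a determinant, \eqref{eq:MA} and its spatial derivatives read
\begin{equation}\label{eq:linear}
 \partial_\tau w=\tfrac14\trace(\bar\sigma^2D^2w)\qquad\text{for } w=u,\ \partial_1u,\ \partial_2u .
\end{equation}
Solve $d\sU_s=\bar\sigma(1-s,\sU_s)\,d\sB_s$, $\sU_0=0$, until the time
\[
 T:=\inf\{s<1:|\sU_s|=R\sqrt{1-s}\}\wedge1 .
\]
The coefficient is smooth and bounded on $\{|x|\le R\sqrt\tau,\ \tau>0\}$, so a strong solution exists and is continuous on $[0,T]$. Put $(\sigma_s,\lambda_s)=(\bar\sigma,\bar\lambda)(1-s,\sU_s)$ up to time $T$, and $(\sigma_s,\lambda_s)=(\id,0)$ afterwards. Define $\sU,\sV$ on $[0,1)$ by \eqref{eq:pair}.

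By \eqref{eq:linear} and It\^o's formula, $u$ and $\nabla u$ evaluated at $(1-s\wedge T,\sU_{s\wedge T})$ are local martingales. They are bounded, because for $|x|\le R\sqrt\tau$ convexity gives
\[
 0\le u\le\tau^{q/2}\phi(R),\qquad |\nabla u|\le\tau^{(q-1)/2}\phi'(R).
\]
Since $\nabla u(1,0)=0$ and $D^2u\,\bar\sigma=\bar\lambda\bar\sigma^{-1}$, the second martingale is $\sV$. Thus $(\sU,\sV)$ is a conjugate pair.

Let $\vartheta=1-T$. Then $|\sU_T|=R\sqrt\vartheta$, also when $T=1$, in which case both sides vanish. The first martingale starts at $1$ and ends at $\vartheta^{q/2}\phi(R)$, and $\nabla u$ is radial. Therefore
\[
 E[\vartheta^{q/2}]=\frac1{\phi(R)},\qquad
 \sU_T\cdot\sV_1=R\,\phi'(R)\,\vartheta^{q/2},\qquad
 |\sV_1|\le\phi'(R)\,\vartheta^{(q-1)/2},
\]
with $0^0=1$. Given the past at time $T$, which determines $\sV_1$, the increment $\sU_1-\sU_T$ is a centered Gaussian vector with covariance $\frac\vartheta2\id$. Hence
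\[
 \|\sU_1\|_q\le(R+\|\sB_1\|_q)\,\|\sqrt\vartheta\|_q,\qquad
 E[\sU_1\cdot\sV_1]=\frac{R\,\phi'(R)}{\phi(R)}>0,\qquad
 \|\sV_1\|_p\le\frac{\phi'(R)}{\phi(R)^{1/p}} .
\]
Since $\|\sqrt\vartheta\|_q=\phi(R)^{-1/q}$, both claims follow.
\end{proof}

\subsection{Lifting a Conjugate Pair to the Torus}

Let $t$ be as in Theorem~\ref{thm:lift}. Fix an integer $K\ge1$ and a finite set $\Sigma\subset\cS$ containing $\id$. Put $t_j=t^{j/K}$ for $0\le j\le K$, and split $\e^{-t|k|^2}$ into the $K$ bands
\[
 m_1(k)=\e^{-t_1|k|^2},\qquad m_j(k)=\e^{-t_j|k|^2}-\e^{-t_{j-1}|k|^2}\quad(2\le j\le K).
\]
For $\sigma\in\Sigma$, define smooth real fields of mean zero by
\[
 \widehat\psi_{j,\sigma}(k)=\frac{m_j(k)}{|\sigma k|^2}\,\widehat\zeta_N(k),\qquad
 \widehat\chi_{j,\sigma}(k)=\frac{k^\perp\cdot\sigma^2k}{|k|^2}\,\widehat\psi_{j,\sigma}(k).
\]
Summing the bands, and expanding $\sigma^2k$ in the orthogonal basis $k,k^\perp$, we get
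\begin{equation}\label{eq:stream}
 -\Delta\sum_j\psi_{j,\id}=P_t\zeta_N,\qquad
 \nabla^\perp\chi_{j,\sigma}=\sigma^2\nabla\psi_{j,\sigma}-\nabla\psi_{j,\id}.
\end{equation}
Let $\sg_j=(\nabla\psi_{j,\sigma})_{\sigma\in\Sigma}$ and $\sg_{<j}=(\sg_1,\dots,\sg_{j-1})$.

\begin{lemma}\label{lem:bands}
For every $r\in[2,\infty)$,
\begin{equation}\label{eq:bands}
 \|\psi_{j,\sigma}\|_r+\|\chi_{j,\sigma}\|_r\lesssim\sqrt{\frac{t_{j-1}}{\log N}},\qquad
 \|\sg_j\|_r\lesssim1,\qquad
 \|\nabla\sg_j\|_r\lesssim\frac1{\sqrt{t_j\log N}} .
\end{equation}
Moreover $(\sg_1,\dots,\sg_K)\Rightarrow_r(\sG_1,\dots,\sG_K)$, where the $\sG_j=(\sG_{j,\sigma})_{\sigma\in\Sigma}$ are independent centered Gaussian vectors, and $\sigma\sG_{j,\sigma}$ has covariance $\frac1{2K}\id$ for every $\sigma\in\Sigma$.
\end{lemma}

This is a computation with sums of independent variables, given in Appendix~\ref{app:bands}.

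\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Fix $r$ and $t(N)$. Call a pair of random vectors \emph{liftable} if it can take the place of $(\sU_1,\sV_1)$ in \eqref{eq:lift}, for some choice of fields. This depends only on the law of the pair. Since $\Rightarrow_r$ is metrizable, a diagonal argument shows that $L^r$ limits of liftable pairs are liftable.

\emph{Step 1: the construction.} We claim that the pair
\begin{equation}\label{eq:UV}
 \begin{aligned}
 U&=\sum_j\sG_{j,\id}+\sum_{j,\sigma}w_{j,\sigma}(\sG_{<j})\,\big(\sigma^2\sG_{j,\sigma}-\sG_{j,\id}\big),\\
 V&=\sum_{j,\sigma}v_{j,\sigma}(\sG_{<j})\,\sG_{j,\sigma}
 \end{aligned}
\end{equation}
is liftable for all bounded Borel functions $w_{j,\sigma},v_{j,\sigma}$, which are constants when $j=1$. Smooth compactly supported functions are dense in $L^r$ of the law of $\sG_{<j}$, and $\sG_j$ is independent of $\sG_{<j}$. So we may assume that the coefficients are of this kind. Set
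\begin{equation}\label{eq:fields}
 \begin{aligned}
 \sH_N&=\nabla\sum_j\psi_{j,\id}+\nabla^\perp\sum_{j,\sigma}w_{j,\sigma}(\sg_{<j})\,\chi_{j,\sigma},\\
 \sff_N&=\sum_{j,\sigma}v_{j,\sigma}(\sg_{<j})\,\psi_{j,\sigma}.
 \end{aligned}
\end{equation}
By \eqref{eq:stream}, $-\nabla\cdot\sH_N=P_t\zeta_N$. Expand $\sH_N$ and $\nabla\sff_N$ by the product rule. By \eqref{eq:bands}, the terms in which the derivative falls on a coefficient have $L^r$ norm at most a constant times
\[
 \sum_{i<j}\sum_\sigma\|\nabla\sg_i\|_{2r}\big(\|\psi_{j,\sigma}\|_{2r}+\|\chi_{j,\sigma}\|_{2r}\big)
 \lesssim\sum_{i<j}\frac{\sqrt{t_{j-1}/t_i}}{\log N}\lesssim\frac1{\log N}.
\]
By \eqref{eq:stream}, the remaining terms are exactly \eqref{eq:UV} with $\sg$ in place of $\sG$. This is a continuous function of $\sg$ with linear growth, so Lemma~\ref{lem:bands} proves the claim.

\emph{Step 2: step processes.} Let $\beta_j=\sB_{j/K}-\sB_{(j-1)/K}$. Suppose that, on each interval $(\frac{j-1}K,\frac jK]$, the process $(\sigma,\lambda)$ in \eqref{eq:pair} equals $F_j(\beta_{<j})$, where $F_j$ is a bounded Borel map into $\Sigma\times\R$. Define recursively
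\[
 (\sigma'_j,\lambda'_j)=F_j(\beta'_{<j}),\qquad \beta'_j=\sigma'_j\,\sG_{j,\sigma'_j}.
\]
Then $(\sigma_j',\lambda_j')$ is a function of $\sG_{<j}$. Given $\sG_{<j}$, the vector $\beta_j'$ is centered Gaussian with covariance $\frac1{2K}\id$. So $(\beta_j')_j$ has the law of $(\beta_j)_j$. With $w_{j,\sigma}=\one_{\{\sigma_j'=\sigma\}}$ and $v_{j,\sigma}=\lambda_j'w_{j,\sigma}$, formula \eqref{eq:UV} becomes
\[
 U=\sum_j\sigma_j'\beta_j',\qquad V=\sum_j\lambda_j'(\sigma_j')^{-1}\beta_j' .
\]
This pair has the law of $(\sU_1,\sV_1)$, which is therefore liftable. Boundedness of $\sV$ is not assumed in this step.

\emph{Step 3: approximation.} For a conjugate pair, $\sV_s\to\sV_1$ in $L^r$ as $s\uparrow1$. Replacing $\lambda$ by $\lambda\one_{[0,s]}$, we may thus assume that $(\sigma,\lambda)$ takes values in a compact set $\mathcal K\subset\cS\times\R$. Elementary predictable processes with dyadic jump times are dense among the predictable processes in $L^2(dP\,ds)$. By martingale convergence, their values can be taken to depend only on finitely many earlier dyadic increments of $\sB$. Compose such approximations of $(\sigma,\lambda)$ with nearest-point maps onto finer and finer finite nets of $\mathcal K$. This gives $\mathcal K$-valued processes as in Step 2, for suitable $K$ and $\Sigma$, which converge to $(\sigma,\lambda)$ in measure. By bounded convergence and the Burkholder--Davis--Gundy inequality, the corresponding integrals converge to $(\sU_1,\sV_1)$ in $L^r$.
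\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Bipartite Matching Cost}\label{sec:matching}

Write $c_N:=a_N^{-1}E[W_q^q(\mu_N,\nu_N)]^{1/q}$. Theorem~\ref{thm:main} asserts that $c_N^q\to\kappa_q$.

\begin{proposition}\label{prop:bounds}
Every conjugate pair with $\|\sV_1\|_p>0$ satisfies
\[
 \frac{E[\sU_1\cdot\sV_1]}{\|\sV_1\|_p}\le\liminf_{N\to\infty}c_N\le\limsup_{N\to\infty}c_N\le\|\sU_1\|_q .
\]
\end{proposition}

We prove the two bounds in turn. In both, $\rho_0=P_t\mu_N$ and $\rho_1=P_t\nu_N$. These densities are smooth and positive, and the first part of \eqref{eq:lift} reads
\begin{equation}\label{eq:continuity}
 \rho_1-\rho_0+\nabla\cdot(a_N\sH_N)=0 .
\end{equation}
We need only moment bounds on them, which are proved in Appendix~\ref{app:density}.

\begin{lemma}\label{lem:density}
If $t\le1$ and $Nt\to\infty$, then for $i=0,1$ we have $\|\rho_i-1\|_2\to0$, and $\limsup_N\|1/\rho_i\|_r<\infty$ for every $r\in[1,\infty)$.
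\end{lemma}

\subsection{The upper bound}

Take $t=\sqrt{\log N}/N$ and apply Theorem~\ref{thm:lift} with $r=2q$. Moving each point by a Gaussian vector shows that
\[
 W_q(\mu_N,\rho_0)+W_q(\nu_N,\rho_1)\lesssim\sqrt t=o(a_N).
\]
Let $\rho_s=(1-s)\rho_0+s\rho_1$. By \eqref{eq:continuity}, the flow of the smooth velocity field $a_N\sH_N/\rho_s$ carries $\rho_0$ to $\rho_s$ at time $s$. Bounding the displacement of each trajectory by its length and using Jensen's inequality, we obtain
\[
 W_q^q(\rho_0,\rho_1)\le\int_0^1\!\!\int_{\T^2}|a_N\sH_N|^q\rho_s^{1-q}\,dx\,ds
 \le a_N^q\int_{\T^2}|\sH_N|^q\,\omega_N,
\]
where $\omega_N=\min(\rho_0,\rho_1)^{1-q}$. By Lemma~\ref{lem:density}, $\omega_N$ tends to $1$ in measure and is eventually bounded in $L^4$. Hence it tends to $1$ in $L^2$, and
\[
 a_N^{-q}E[W_q^q(\rho_0,\rho_1)]\le\|\sH_N\|_q^q+\|\sH_N\|_{2q}^q\|\omega_N-1\|_2\longrightarrow\|\sU_1\|_q^q .
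\]
The triangle inequality gives $\limsup c_N\le\|\sU_1\|_q$. In particular, $c_N$ is bounded.

\subsection{The lower bound}

The next lemma is a scalar form of M\"uller's sharp truncation theorem \cite{Mul}. In Appendix~\ref{app:trunc} we prove it directly, by the maximal function method of \cite{AF}.

\begin{lemma}\label{lem:trunc}
Let $L>0$ and $0<\eps\le\frac12$. To each $f\in C^1(\T^2)$ one can measurably associate a $(1+4\eps)L$-Lipschitz function $\tilde f$ such that, with $C$ universal,
\[
 |\{\tilde f\ne f\}|\le\frac{C}{\eps^3L}\int_{\T^2}(|\nabla f|-L)_+ .
\]
\end{lemma}

Now take $t=(\log N)^2/N$ and apply Theorem~\ref{thm:lift} with $r=2$. Fix $\eps\in(0,\frac12]$, and let $\tilde\sff_N$ be the truncation of $\sff_N$ at level $L=\|\sV_1\|_\infty$. Since $\|(|\nabla\sff_N|-L)_+\|_1\to0$, the set $\{\tilde\sff_N\neq\sff_N\}$ has vanishing $P\otimes dx$ measure. Outside this set the two gradients agree almost everywhere. As $|\nabla\sff_N|^2$ is uniformly integrable and $\nabla\tilde\sff_N$ is bounded, $\|\nabla\tilde\sff_N-\nabla\sff_N\|_2\to0$. Consequently
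\begin{equation}\label{eq:pairing}
 (\sH_N,\nabla\tilde\sff_N)\Rightarrow_2(\sU_1,\sV_1),\qquad
 I_N:=E\int_{\T^2}\sH_N\cdot\nabla\tilde\sff_N\longrightarrow E[\sU_1\cdot\sV_1].
\end{equation}

Choose an optimal permutation $\alpha$. Let $\gamma_i:[0,1]\to\T^2$ be a shortest path of constant speed from $X_i$ to $Y_{\alpha(i)}$, and let $d_i$ be its length. By \eqref{eq:continuity},
\begin{equation}\label{eq:paths}
 \begin{aligned}
 a_N\int_{\T^2}\sH_N\cdot\nabla\tilde\sff_N
 &=\frac1N\sum_i\big(P_t\tilde\sff_N(Y_{\alpha(i)})-P_t\tilde\sff_N(X_i)\big)\\
 &\le\frac1N\sum_id_i\int_0^1\big(P_t|\nabla\tilde\sff_N|\big)(\gamma_i(s))\,ds .
 \end{aligned}
\end{equation}
If $q=1$, this gives $I_N\le(1+4\eps)L\,c_N$. The lower bound follows from \eqref{eq:pairing} on letting $N\to\infty$ and then $\eps\to0$.

If $q>1$, let $\bar\mu=\frac1N\sum_i\int_0^1\delta_{\gamma_i(s)}\,ds$. The inequalities of H\"older and Jensen turn \eqref{eq:paths} into
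\begin{equation}\label{eq:holder}
 I_N\le c_N\Big(E\int_{\T^2}|\nabla\tilde\sff_N|^p\,P_t\bar\mu\Big)^{1/p}.
\end{equation}
Since $\int_{\T^2}|\nabla\theta_t|\lesssim t^{-1/2}$ and $d(\gamma_i(s),X_i)\le d_i$, we have
\[
 \|P_t\bar\mu-\rho_0\|_1\lesssim\frac1{\sqrt t}\,E\Big[\frac1N\sum_id_i\Big]\le\frac{a_Nc_N}{\sqrt t}\longrightarrow0 .
\]
So $\|P_t\bar\mu-1\|_1\to0$ by Lemma~\ref{lem:density}. The gradients $\nabla\tilde\sff_N$ are uniformly bounded and converge in law to $\sV_1$. Hence the last factor in \eqref{eq:holder} tends to $\|\sV_1\|_p$. Together with \eqref{eq:pairing}, this completes the proof of Proposition~\ref{prop:bounds}.\qed

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:pair} and~\ref{prop:bounds}, for every $R>0$,
\[
 \frac{R^q}{\phi(R)}\le\liminf_{N\to\infty}c_N^q\le\limsup_{N\to\infty}c_N^q\le\frac{(R+\|\sB_1\|_q)^q}{\phi(R)} .
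\]
Since $h$ is positive and bounded, the integrand in \eqref{eq:kappa} is continuous on $[0,\infty)$ and $O(z^{-2})$ at infinity. Thus $\kappa_q\in(0,\infty)$, and \eqref{eq:phi} gives $(1+R^2)^{q/2}/\phi(R)\to\kappa_q$. Both bounds therefore tend to $\kappa_q$ as $R\to\infty$.
\end{proof}

In particular $\kappa_qu$ solves \eqref{eq:MA} with initial datum $|x|^q$, and its value at $(1,0)$ is $\kappa_q$. This is the characterization of the constant given in \cite{AGGT} for $q>1$.

\begin{remark}
The argument also gives the white-noise limit of \cite{AGGT}. Let $\xi_\Lambda$ be white noise restricted to the modes $0<|k|\le\Lambda$. Put $t=\Lambda^{-2}$ and read $\log N$ as $\log(1/t)$. Replace both $\zeta_N$ and $P_t\zeta_N$ by $(2\pi/\log\Lambda)^{1/2}\xi_\Lambda$, and $m_j$ by the indicator of $\{t_{j-1}^{-1/2}<|k|\le t_j^{-1/2}\}$. The fields in Lemma~\ref{lem:bands} are now Gaussian, so only the covariance computations in its proof are needed. Theorem~\ref{thm:lift} follows as before. Use the lifted flux as a competitor, and test any other flux against the gradient of the truncated potential. This gives the two bounds of Proposition~\ref{prop:bounds} for the minimal energy, and hence, for every $q\ge1$,
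\[
 \lim_{\Lambda\to\infty}\Big(\frac{2\pi}{\log\Lambda}\Big)^{q/2}E\Big[\inf_{\nabla\cdot H=\xi_\Lambda}\int_{\T^2}|H|^q\Big]=\kappa_q .
\]
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Proofs of the Auxiliary Lemmas}\label{app}

\subsection{The Profile Equation}\label{app:ode}

\begin{proof}[Proof of Lemma~\ref{lem:ode}]
The polynomial system
\[
 \dot z=2z,\qquad \dot h=z(q-1-h^2)+h(1-h^2)
\]
has a saddle at $(0,1)$, with eigenvalues $\pm2$ and unstable direction $(4,q-2)$. Its local unstable manifold is thus the graph of a smooth function $h(z)$, which solves \eqref{eq:h}. Conversely, the graph over $z>0$ of any solution of \eqref{eq:h} is an orbit that tends to the saddle in backward time. It therefore lies on the unstable manifold, which proves uniqueness.

The right side of \eqref{eq:h} is negative when $h>M:=\max(1,\sqrt{q-1})$, so $h\le M$. As long as $h>0$ we have $2zh'\ge-(zM+M^2)h$. By Gronwall's inequality, started at a small $z_0>0$, the solution cannot reach zero at a finite $z$. Hence it is global, and $0<h\le M$.

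Write $\Phi(x)=u(1,x)=F(z)$ with $z=|x|^2$, and let $g=2F'=qF/(z+h)>0$. The function $\Phi$ is smooth and $\nabla\Phi=g\,x$. So $D^2\Phi$ has eigenvalues $g$ and $g+2zg'$. By \eqref{eq:h},
\[
 1+\frac{2zg'}g=1+\frac{z(q-2)-2zh'}{z+h}=\frac{zh^2+h^3}{z+h}=h^2 .
\]
Thus $D^2\Phi$ is positive definite, and
\[
 \sqrt{\det D^2\Phi}=gh=qF-zg=q\Phi-x\cdot\nabla\Phi .
\]
This is \eqref{eq:MA} for $u=\tau^{q/2}\Phi(x/\sqrt\tau)$.
\end{proof}

\subsection{Frequency Bands}\label{app:bands}

\begin{proof}[Proof of Lemma~\ref{lem:bands}]
Let $\Gamma$ be a smooth real function of mean zero on $\T^2$. Then
\[
 \Gamma*\zeta_N(x)=\sqrt{\frac{2\pi}{N\log N}}\;\sum_{i=1}^N\big(\Gamma(x-Y_i)-\Gamma(x-X_i)\big)
\]
is a sum of independent centered variables, with variance $\frac{4\pi}{\log N}\sum_k|\widehat\Gamma(k)|^2$. Joint laws of such sums do not depend on $x$. By \eqref{eq:rosenthal},
\begin{equation}\label{eq:moment}
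 \sqrt{\log N}\,\|\Gamma*\zeta_N\|_r\lesssim\Big(\sum_k|\widehat\Gamma(k)|^2\Big)^{1/2}+\frac1{\sqrt N}\sum_k|\widehat\Gamma(k)| .
\end{equation}
A derivative of order $n$ of $\psi_{j,\sigma}$ or $\chi_{j,\sigma}$ is of this form, with
\[
 |\widehat\Gamma(k)|\lesssim|k|^{n-2}m_j(k)\le|k|^{n-2}\min(1,t_{j-1}|k|^2)\,\e^{-t_j|k|^2}.
\]
Comparison with integrals gives the following bounds, up to constants. For the lower left entry, use $\min(1,y^2)\le y$.
\[
 \renewcommand{\arraystretch}{1.4}
 \begin{array}{c|ccc}
 &n=0&n=1&n=2\\ \hline
 \sum|\widehat\Gamma|^2& t_{j-1}&\log N&1/t_j\\
 \sum|\widehat\Gamma|&\sqrt{t_{j-1}/t_j}&1/\sqrt{t_j}&1/t_j
 \end{array}
\]
Since $Nt_j\ge1$, inserting these in \eqref{eq:moment} proves \eqref{eq:bands}.

For $n=1$ the table also shows that each summand is uniformly $O(1/\sqrt{\log N})$. By Lindeberg's theorem and \eqref{eq:bands}, it remains only to find the limit of
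\[
 E[\nabla\psi_{i,\sigma}\otimes\nabla\psi_{j,\sigma'}]
 =\frac{4\pi}{\log N}\sum_km_i(k)m_j(k)\,Q(k),\qquad Q(k):=\frac{k\otimes k}{|\sigma k|^2|\sigma'k|^2}.
\]
Uniformly in $\tau\in(0,1]$,
\[
 \sum_k\frac{\big|\e^{-\tau|k|^2}-\one_{\{\tau|k|^2\le1\}}\big|}{|k|^2}
 \le\sum_{\tau|k|^2\le1}\tau+\sum_k\tau\,\e^{-\tau|k|^2}\lesssim1 .
\]
So, with an error $O(1)$ in the sum, each $m_j$ may be replaced by the indicator of the annulus $A_j=\{t_{j-1}^{-1/2}<|k|\le t_j^{-1/2}\}$. These annuli are disjoint, so the covariance tends to zero when $i\ne j$. The function $Q$ is smooth away from the origin and homogeneous of degree $-2$. Hence
\[
 \sum_{k\in A_j}Q(k)=\frac1{4\pi^2}\int_{A_j}Q\,dk+O(1)=\frac{\log(1/t)}{8\pi^2K}\int_{S^1}Q+O(1).
\]
As $\log(1/t)\sim\log N$, the covariance converges when $i=j$ too.

Finally let $\sigma'=\sigma$, and substitute $\ell=\sigma k$, which preserves area. The sets $\sigma A_j$ and $A_j$ differ only within two annuli with bounded ratio of radii. Therefore
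\[
 \sigma\Big(\int_{A_j}Q\,dk\Big)\sigma=\int_{\sigma A_j}\frac{\ell\otimes\ell}{|\ell|^4}\,d\ell
 =\frac{\pi\log(1/t)}{2K}\,\id+O(1).
\]
Multiplying by $\frac{4\pi}{\log N}\cdot\frac1{4\pi^2}$ shows that $\sigma\sG_{j,\sigma}$ has covariance $\frac1{2K}\id$.
\end{proof}

\subsection{Smoothed Empirical Densities}\label{app:density}

\begin{proof}[Proof of Lemma~\ref{lem:density}]
It suffices to treat $\rho_0$. First, $\|\rho_0-1\|_2^2=\frac1N\sum_k\e^{-2t|k|^2}\lesssim\frac1{Nt}$.

Next let $n=\lceil r/t\rceil$, which is at most $N$ for large $N$, and let $D=\min_{i\le n}d(X_i,0)$. A ball of radius $y\le\operatorname{diam}\T^2$ has area at least $y^2$. So $P(D>y)\le\e^{-ny^2}$ for all $y>0$, and $E[\e^{nD^2/4}]\le\frac43$. The variable $\rho_0(0)$ is the average of $\frac1n\sum_{i\in J}\theta_t(X_i)$ over the subsets $J\subset\{1,\dots,N\}$ of size $n$. Also $\theta_t(x)\ge(4\pi t)^{-1}\e^{-d(x,0)^2/(4t)}$. By stationarity and Jensen's inequality,
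\[
 \|1/\rho_0\|_r^r\le E\Big[\Big(\frac1n\sum_{i\le n}\theta_t(X_i)\Big)^{-r}\Big]
 \le(4\pi nt)^rE\big[\e^{rD^2/(4t)}\big]\le\frac43\big(4\pi(r+1)\big)^r .\qedhere
\]
\end{proof}

\subsection{Lipschitz Truncation}\label{app:trunc}

\begin{proof}[Proof of Lemma~\ref{lem:trunc}]
View $f$ and $g=(|\nabla f|-L)_+$ as periodic functions on $\R^2$. Let $Mg(x)$ be the supremum of the averages of $g$ over discs with center $x$ and radius at most one. Let $0<\ell=|x-y|\le1$, and let $D$ be the disc of radius $\eps\ell$ about the midpoint of $x$ and $y$. For $z\in D$ we have $|z-x|\le(\frac12+\eps)\ell\le\ell$, so
\[
 |f(z)-f(x)|\le\big(\tfrac12+\eps\big)\ell L+\ell\int_0^1g\big(x+s(z-x)\big)\,ds .
\]
As $z$ ranges over $D$, the point $x+s(z-x)$ ranges over a disc of radius $s\eps\ell$ inside $B(x,s\ell)$. The average of the integral over $z\in D$ is thus at most $\eps^{-2}Mg(x)$. Adding the same estimate for $y$ gives
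\[
 |f(x)-f(y)|\le|x-y|\,\Big((1+2\eps)L+\eps^{-2}\big(Mg(x)+Mg(y)\big)\Big).
\]
So $f$ is $(1+4\eps)L$-Lipschitz on the closed set $A=\{Mg\le\eps^3L\}\subset\T^2$. Put
\[
 \tilde f(x)=\min_{y\in A}\big\{f(y)+(1+4\eps)L\,d(x,y)\big\},
\]
and $\tilde f=0$ if $A$ is empty. Then $\tilde f$ has the required Lipschitz constant and equals $f$ on $A$. The weak $(1,1)$ inequality gives $|\T^2\setminus A|\le C\eps^{-3}L^{-1}\int_{\T^2}g$.

For measurability, note that $Mg(y)$ is lower semicontinuous in $(f,y)\in C^1\times\T^2$. Hence $\{f:A\neq\emptyset\}$ is closed in $C^1$, and on this set $\tilde f(x)$ is lower semicontinuous in $(f,x)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
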